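\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\pt}{\widehat{\otimes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The fixed-point theorem for $G$-amenability]{A short proof of the fixed-point theorem for $G$-amenable von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In answer to a question of Bekka, Lau and Paterson characterized the existence of an invariant state on a von Neumann algebra $M$ by a fixed-point property for certain sets of operators on the second duals of Banach modules. We give a short proof of their theorem. Each of these sets is an equivariant image of the state space of $M$, and for the two test modules in the theorem it is a copy of the state space. No almost invariant nets are needed, and the fixed points for the test modules are shown to correspond bijectively to the invariant states.
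\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bekka}, Bekka called a unitary representation $\pi$ of a locally compact group $G$ on a Hilbert space $\mfH$ {\em amenable} when $B(\mfH)$ carries a state invariant under conjugation by $\pi(G)$, and he asked for a fixed-point characterization of such representations. Lau and Paterson gave one in \cite{LP}, for any action of $G$ on a von Neumann algebra $M$ whose predual $A$ is a Banach algebra on which $G$ acts by automorphisms. To a Banach $G-A$-module $X$ they attach a set $P_{X}$ of operators on $X^{**}$, the weak$^{*}$ closure of the operators coming from normal states. Their main theorem (\cite[Theorem 7]{LP}) says that $M$ has an invariant state if and only if every $P_{X}$ has a point fixed under conjugation by $G$. It also says that either one of the modules $A^{1}$, $L^{1}(G,A^{1})$ suffices as a test. The model for this is their theorem on inner amenable groups (\cite[Theorem 5.1]{LauP}). A related characterization of left amenable Lau algebras is due to Nasr-Isfahani (\cite{Nasr}).

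The proof in \cite{LP} has three separate parts. Fixed points are constructed from normal states that are almost invariant in norm. The existence of these is a Reiter type theorem (\cite[Proposition 3]{LP}, \cite[Corollary 1.12]{Stokke}), obtained through topologically invariant states and Namioka's convexity argument. The converse for $A^{1}$ is a calculation in the first and second duals of that algebra. The converse for $L^{1}(G,A^{1})$ uses Namioka's argument again.

We replace all three parts by a description of $P_{X}$. The map that sends $a\in A$ to its operator on $X^{**}$ is the restriction of an adjoint map defined on $M^{*}$. By compactness, $P_{X}$ is the image of the state space under this adjoint, and the adjoint is equivariant. So an invariant state gives a fixed point at once. If $X$ contains a vector $\xi$ with $\norm{a\xi}=\norm{a}$ for all $a$, then the adjoint is one-to-one, and so every fixed point comes from an invariant state. Both test modules contain such a vector.

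The ingredients are familiar. The adjoint is Arens's extension of a module action (\cite{Arens}), which is already recalled in \cite[\S 2]{LP}. Carrying an invariant mean to a fixed point by a continuous equivariant map is the idea behind Day's theorem (\cite{Day}). For invariant states, this idea is expressed by Jolissaint's conditional fixed point property (\cite{Jol}), an earlier answer to Bekka's question. The use of the vector $\xi$ develops the step in \cite{LP} where a state is recovered by evaluating an operator at the identity of $A^{1}$. What we add is that these ideas, applied to the whole state space, prove the whole theorem without any approximation in norm.

The second section fixes the terminology. The third section contains the complete proof (Proposition~\ref{prop:main} and Theorem~\ref{th:fpt}). In the fourth section we recover the variant of the theorem for algebras with a bounded approximate identity, without the innerness assumption made in \cite{LP}. The last section discusses amenable representations and Jolissaint's property. We do not consider the F\o lner conditions of \cite[\S 7]{LP}, which are independent of the fixed-point theorem. Results of \cite{LP} are numbered as in the arXiv version, and none of them is used in our proofs.

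\section{$G$-amenability and Banach $G-A$-modules}

The definitions in this section are those of \cite{LP}. Throughout, $G$ is a locally compact group with left Haar measure $\la$, and $x\to\al_{x}$ is a pointwise weak$^{*}$-continuous action of $G$ by automorphisms on a von Neumann algebra $M$. Put $A=M_{*}$, and regard $A$ as a subspace of $A^{**}=M^{*}$. The group acts on $M^{*}$ by $x.n=n\circ\al_{x^{-1}}$. We write $\bt_{x}(a)=x.a$ for $a\in A$. The map $x\to\bt_{x}(a)$ is norm continuous (\cite[p.239]{Tak}).

Let $S(M)$ be the weak$^{*}$-compact set of states on $M$, and let $S_{*}(M)=S(M)\cap A$. Then $S_{*}(M)$ is weak$^{*}$-dense in $S(M)$. Indeed, the vector states show that for self-adjoint $h\in M$, the supremum of $a(h)$ over $a\in S_{*}(M)$ is the largest point of the spectrum of $h$, so that no state can be separated from the convex set $S_{*}(M)$. One calls $M$ {\em $G$-amenable} if some $p\in S(M)$ is {\em $G$-invariant}, i.e. $x.p=p$ for all $x\in G$.

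We assume from now on that
\begin{itemize}
\item[(a)] $A$ is equipped with a product making it a Banach algebra;
\item[(b)] every $\bt_{x}$ is an automorphism for this product.
\end{itemize}
A {\em left Banach $G-A$-module} is a Banach space $X$ with a strongly continuous left action of $G$ by linear contractions and a left $A$-module structure, such that $\norm{a\xi}\leq\norm{a}\norm{\xi}$ and
\[ x(a(x^{-1}\xi))=\bt_{x}(a)\xi \qquad (x\in G,\ a\in A,\ \xi\in X). \]
For $f\in X^{*}$, define $fx,fa\in X^{*}$ by $fx(\xi)=f(x\xi)$ and $fa(\xi)=f(a\xi)$. Let $T_{x},T_{a}\in B(X^{**})$ be the second adjoints of $\xi\to x\xi$ and $\xi\to a\xi$. Taking second adjoints in the displayed identity gives
\begin{equation}\label{eq:cov}
T_{x}T_{a}T_{x^{-1}}=T_{x.a}.
\end{equation}
The space $B(X^{**})$ is the dual of the projective tensor product $X^{**}\pt X^{*}$, the value of $T$ at $m\otimes f$ being $\pr{Tm}{f}$. Let $P_{X}$ be the closure of $\{T_{a}:a\in S_{*}(M)\}$ in the resulting weak$^{*}$ topology.

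\begin{definition}
A {\em $G-A$-fixed point} for $X$ is an operator $T\in P_{X}$ such that $T_{x}TT_{x^{-1}}=T$ for all $x\in G$. If every left Banach $G-A$-module has one, then $A$ is said to have the {\em $G$-fixed point property}.
\end{definition}

The two test modules are as follows. The first is the unitization $A^{1}=A\oplus\C 1$, with norm $\norm{a+c1}=\norm{a}+|c|$. Here $A$ acts by left multiplication, and $x$ acts by $\bt_{x}$, extended so that $\bt_{x}(1)=1$. The second is $L^{1}(G,A^{1})$, the completion of $C_{c}(G,A^{1})$ for the norm $\int\norm{F(t)}\,d\la(t)$, with
\[ (aF)(t)=aF(t),\qquad (xF)(t)=\bt_{x}(F(x^{-1}t)). \]
The same formulas make $A$ and $L^{1}(G,A)$ into left Banach $G-A$-modules. We fix a function $g\geq 0$ in $C_{c}(G)$ with $\int g\,d\la=1$, and write $g\otimes b$ for the function $t\to g(t)b$.

\section{The fixed-point theorem}

Let $X$ be a left Banach $G-A$-module. For $m\in X^{**}$ and $f\in X^{*}$, define $mf\in A^{*}=M$ by
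\[ \pr{mf}{a}=\pr{T_{a}m}{f}=m(fa). \]
Since $\norm{mf}\leq\norm{m}\norm{f}$, there is a linear contraction $R:X^{**}\pt X^{*}\to M$ with $R(m\otimes f)=mf$. For $n\in M^{*}$, put $T_{n}=R^{*}n\in B(X^{**})$. Thus
\begin{equation}\label{eq:tn}
\pr{T_{n}m}{f}=n(mf),
\end{equation}
and for $n=a\in A$ this is the operator $T_{a}$ defined earlier. Being an adjoint, the map $n\to T_{n}$ is weak$^{*}$-weak$^{*}$ continuous.

\begin{proposition}\label{prop:main}
For every left Banach $G-A$-module $X$:
\begin{itemize}
\item[(i)] $P_{X}=\{T_{p}:p\in S(M)\}$;
\item[(ii)] $T_{x}T_{n}T_{x^{-1}}=T_{x.n}$ for all $x\in G$ and $n\in M^{*}$;
\item[(iii)] if some $\xi\in X$ satisfies $\norm{a\xi}=\norm{a}$ for all $a\in A$, then $n\to T_{n}$ is one-to-one.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The image of $S(M)$ is weak$^{*}$-compact, hence closed, and the image of $S_{*}(M)$ is dense in it.

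(ii) Evaluated at $m\otimes f$, the left side is $n\big((T_{x^{-1}}m)(fx)\big)$ and the right side is $n\big(\al_{x^{-1}}(mf)\big)$. Both are weak$^{*}$-continuous in $n$. By (\ref{eq:cov}) they agree on $A$, which is weak$^{*}$-dense in $M^{*}$.

(iii) Let $h\in M$. By the Hahn-Banach theorem, the bounded functional $a\xi\to\pr{h}{a}$ on $A\xi$ extends to some $f\in X^{*}$. If $\hat{\xi}$ is the image of $\xi$ in $X^{**}$, then $\hat{\xi}f=h$, and (\ref{eq:tn}) gives $n(h)=\pr{T_{n}\hat{\xi}}{f}$. So $T_{n}$ determines $n$.
\end{proof}

\begin{theorem}[Lau and Paterson]\label{th:fpt}
Under the assumptions {\rm (a)} and {\rm (b)}, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is $G$-amenable;
\item[(ii)] $A$ has the $G$-fixed point property;
\item[(iii)] $A^{1}$ has a $G-A$-fixed point;
\item[(iv)] $L^{1}(G,A^{1})$ has a $G-A$-fixed point.
\end{itemize}
\end{theorem}
\begin{proof}
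By the first two parts of Proposition~\ref{prop:main}, the $G-A$-fixed points for any module $X$ are exactly the operators $T_{p}$ with $p\in S(M)$ and
\begin{equation}\label{eq:fix}
T_{x.p}=T_{p}\qquad (x\in G).
\end{equation}
An invariant state satisfies (\ref{eq:fix}), so (i) implies (ii). Both (iii) and (iv) are special cases of (ii). Finally, the last part of the proposition applies to $A^{1}$ with $\xi=1$, and to $L^{1}(G,A^{1})$ with $\xi=g\otimes 1$. For these modules (\ref{eq:fix}) therefore forces $x.p=p$ for all $x$, and so each of (iii), (iv) implies (i).
\end{proof}

The proof also identifies all the fixed points for the test modules.

\begin{corollary}
Let $X$ be $A^{1}$ or $L^{1}(G,A^{1})$. Then $p\to T_{p}$ is an equivariant affine homeomorphism of $S(M)$ onto $P_{X}$. It maps the $G$-invariant states onto the $G-A$-fixed points.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:main}, the map is a continuous, affine, equivariant bijection of compact Hausdorff spaces.
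\end{proof}

\section{Preduals with a bounded approximate identity}

The module $X$ is called {\em essential} if each of its elements has the form $a\eta$ with $a\in A$ and $\eta\in X$. The next result is \cite[Theorem 9]{LP} in the case where $\bt$ is inner, i.e. implemented by multipliers of $A$. The cluster point and the integration over $G$ in the proof are taken from there. In (iii) and (iv), the action of $G$ may be the one in \S 2, or any other action that gives a left Banach $G-A$-module.

\begin{theorem}\label{th:bai}
Suppose that $A$ satisfies {\rm (a)} and {\rm (b)} and has a bounded approximate identity $\{e_{\de}\}$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is $G$-amenable;
\item[(ii)] every essential left Banach $G-A$-module has a $G-A$-fixed point;
\item[(iii)] $A$ has a $G-A$-fixed point;
\item[(iv)] $L^{1}(G,A)$ has a $G-A$-fixed point.
\end{itemize}
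\end{theorem}
\begin{proof}
Theorem~\ref{th:fpt} shows that (i) implies (ii). Let $X$ be $A$ or $L^{1}(G,A)$. Then $e_{\de}\xi\to\xi$ for all $\xi\in X$. By the Cohen-Hewitt factorization theorem (\cite[Theorem 32.22]{HR}), the set $\{a\eta:a\in A,\ \eta\in X\}$ is closed, so $X$ is essential. Hence (ii) implies (iii) and (iv).

For the converses, it suffices by (\ref{eq:fix}) to show that $n\to T_{n}$ is one-to-one. Let $h\in M$. If $X=A$, take $\xi_{\de}=e_{\de}$ and $f=h$. If $X=L^{1}(G,A)$, take $\xi_{\de}=g\otimes e_{\de}$ and $f(F)=\int\pr{h}{F(t)}\,d\la(t)$. In both cases
\[ f(a\xi_{\de})=\pr{h}{ae_{\de}}\to\pr{h}{a}\qquad (a\in A). \]
So $mf=h$ for any weak$^{*}$-cluster point $m\in X^{**}$ of the bounded net $\{\hat{\xi}_{\de}\}$, and $n(h)=\pr{T_{n}m}{f}$.
\end{proof}

\section{Examples}

\noindent
{\bf Example 1}\\
Let $\pi$ be a continuous unitary representation of $G$ on $\mfH$, and let $G$ act on $M=B(\mfH)$ by conjugation. The predual is the algebra $A=TC(\mfH)$ of trace class operators, and it satisfies (a) and (b). Theorem~\ref{th:fpt} gives the answer of \cite{LP} to Bekka's question: $\pi$ is amenable if and only if $TC(\mfH)$ has the $G$-fixed point property.

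The adjoined identity in (iii) of that theorem is needed even here, as a calculation like that at the end of \cite[\S 4]{LP} shows. Take $X=A$, $m\in B(\mfH)^{*}$ and $f\in B(\mfH)$. On the compact operators, $m=Tr(c\,\cdot)$ for some $c\in TC(\mfH)$. The functional $fa$ is given by the operator product $fa$, which is compact. So $\pr{mf}{a}=Tr(cfa)$, and $mf=cf$ is compact. If $\mfH$ is infinite dimensional, there is a state $p$ vanishing on the compact operators, and then $T_{p}=0$ by (\ref{eq:tn}). Thus $A$ has a $G-A$-fixed point whether or not $\pi$ is amenable.

\vspace{.15in}
\noindent
{\bf Example 2}\\
The introduction to \cite{LP} asks how Theorem~\ref{th:fpt} is related to the theorem of Jolissaint (\cite{Jol}). As stated there, Jolissaint's theorem characterizes $G$-amenability by the following condition. Let $K$ be an invariant, weak$^{*}$-compact, convex subset of the unit ball in the dual of an isometric Banach $G$-module $Y$. If some bounded equivariant linear map $A\to Y^{*}$ sends $S_{*}(M)$ into $K$, then $K$ has a fixed point.

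Give $G$ the discrete topology, which does not affect $G$-amenability. Let $Y=X^{**}\pt X^{*}$, with the action whose dual is conjugation by the $T_{x}$, and let $K=P_{X}$. By (\ref{eq:cov}), $a\to T_{a}$ is a map of the required kind. So the $G$-fixed point property is Jolissaint's condition restricted to the sets $P_{X}$. Nothing is lost by the restriction, since for $X=A^{1}$ the set $P_{X}$ is a copy of $S(M)$.

\begin{thebibliography}{99}

\bibitem{Arens} R. Arens, {\em The adjoint of a bilinear operation}, Proc. Amer. Math. Soc. {\bf 2} (1951), 839--848.

\bibitem{Bekka} M. E. B. Bekka, {\em Amenable unitary representations of locally compact groups}, Invent. Math. {\bf 100} (1990), 383--401.

\bibitem{Day} M. M. Day, {\em Fixed-point theorems for compact convex sets}, Illinois J. Math. {\bf 5} (1961), 585--590.

\bibitem{HR} E. Hewitt and K. A. Ross, {\em Abstract harmonic analysis II}, Springer-Verlag, Berlin, 1970.

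\bibitem{Jol} P. Jolissaint, {\em Invariant states and a conditional fixed point property for affine actions}, Math. Ann. {\bf 304} (1996), 561--579.

\bibitem{LauP} A. T. Lau and A. L. T. Paterson, {\em Inner amenable locally compact groups}, Trans. Amer. Math. Soc. {\bf 325} (1991), 155--169.

\bibitem{LP} A. T. Lau and A. L. T. Paterson, {\em Group amenability properties for von Neumann algebras}, Indiana Univ. Math. J. {\bf 55} (2006), 1363--1388; arXiv:0704.2796.

\bibitem{Nasr} R. Nasr-Isfahani, {\em Fixed point characterization of left amenable Lau algebras}, Int. J. Math. Math. Sci. {\bf 2004}, no.~62, 3333--3338.

\bibitem{Stokke} R. Stokke, {\em Quasi-central bounded approximate identities in group algebras of locally compact groups}, Illinois J. Math. {\bf 48} (2004), 151--170.

\bibitem{Tak} M. Takesaki, {\em Theory of operator algebras II}, Springer-Verlag, Berlin, 2003.

\end{thebibliography}

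\end{document}
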